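# A short proof of the exact strong converse exponent for soft covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Pradhan and Winter determined the exact strong converse exponent of classical soft covering in total variation, optimized over all codes. We give a self-contained proof in three short steps, without the method of types. The key is to write the exponent as the minimum of a maximum of three convex functions, each a relative entropy up to a constant. The proof treats all rates and all three of their message models at once. It also shows that i.i.d. random codes attain the exponent, and it extends to arbitrary alphabets.

## 1. The theorem

Let $W$ be a channel between finite alphabets $\mathcal X$ and $\mathcal Y$, and let $P$ be a distribution on $\mathcal Y$. We assume only that
$$K=\{(x,y):P(y)W(y|x)>0\}$$
is nonempty. This holds in particular if $P$ is an output distribution of $W$, as assumed in [1]. Logarithms are to base 2.

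Fix $R\ge0$ and put $M=\lfloor 2^{nR}\rfloor$. A *code* consists of words $\mathbf x_1,\dots,\mathbf x_M\in\mathcal X^n$, not necessarily distinct, and a probability vector $q=(q_1,\dots,q_M)$. Its output distribution is $\tilde P=\sum_i q_iW^n(\cdot|\mathbf x_i)$. Its *overlap* with the target is
$$\Omega=1-\tfrac12\|\tilde P-P^n\|_1=\sum_{\mathbf y}\min\{P^n(\mathbf y),\tilde P(\mathbf y)\}.$$
Three nested classes of codes are considered in [1]:

- *uniform*: every $q_i$ equals $1/M$;
- *$H_{-\infty}$-constrained*: every nonzero $q_i$ is at least $1/M$;
- *non-uniform*: $q$ is arbitrary.

For $\alpha,\beta\in[0,1]$ define
$$Z_{\alpha,\beta}=\max_{S}\sum_yP(y)^{1-\alpha\beta}\Big(\sum_xS(x)W(y|x)^\alpha\Big)^\beta,\qquad F(\alpha,\beta)=-\log Z_{\alpha,\beta}-\beta(1-\alpha)R,$$
where $S$ ranges over distributions on $\mathcal X$. Thus $-\log Z_{\alpha,\beta}$ is the quantity $J_{\alpha,\beta}(W\|P)$ of [1]. We use the convention $0^0=0$. Remark 1 shows that the exponent does not depend on this choice.

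For a distribution $Q$ on $K$, with marginals $Q_X$ and $Q_Y$, define
$$f_1(Q)=D(Q_Y\|P),\qquad f_2(Q)=D(Q\|Q_X\otimes P)-R,\qquad f_3(Q)=D(Q\|Q_X\otimes W),$$
where $(Q_X\otimes W)(x,y)=Q_X(x)W(y|x)$. Each $f_k$ is finite and continuous, being a combination of entropies and affine functions of $Q$. Put
$$G=\min_Q\ \max\{f_1(Q),f_2(Q),f_3(Q)\}.$$

**Theorem.** *Let $\Omega_n$ be the largest overlap at blocklength $n$ in any one of the three classes. For every $R\ge0$,*
$$\lim_{n\to\infty}-\frac1n\log\Omega_n\;=\;\max_{\alpha,\beta\in[0,1]}F(\alpha,\beta)\;=\;G.$$

The first equality, with a lower limit in place of the limit, is the main theorem of [1, Section III-A].

## 2. Previous work and what is new

Watanabe and Hayashi [2] proved the strong converse for this problem. The exact exponent is due to He, Pradhan and Winter [1], and theirs is the only earlier proof I know. It has four parts:

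1. a converse by hypothesis testing with conditional type classes;
2. a code construction from the type covering lemma;
3. a proof that the two bounds agree at low rates, using repeated minimax exchanges, a case analysis of saddle points, a perturbation argument and Berge's maximum theorem;
4. the soft covering lemma for the remaining rates.

Appendix C of [1] gives a shorter converse for uniform codes only. It relies on the additivity of $J_{\alpha,\beta}$, which is proved through the KKT conditions.

Other exact results address different questions. Cheng, Gao, Li and Qiu [3] show that the bound of Cheng and Gao [4] is the exact exponent of a random ensemble whose mean output is the target. They do not optimize over codes. Rényi divergence criteria are treated in [5, 6] for random codes and by Yu [7] for optimal codes. The same three relative entropies appear, combined differently, in Yu's formula for orders below one [7, Theorem 1].

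**What is new** is the proof, together with the formula $G$ for this exponent. The construction in [1] uses only joint distributions with mutual information at most $R$. That constraint is not convex, and removing it is the hardest part of their argument. Our coding bound holds for every $Q$, so the problem is convex from the start. The parameters $\alpha,\beta$ then simply describe a convex combination of $f_1,f_2,f_3$. In the converse, conditioning on one letter at a time replaces the additivity lemma and handles arbitrary $q$.

Beyond elementary inequalities, we use only the weak law of large numbers, the nonnegativity and joint convexity of relative entropy, and a separating plane in $\mathbb R^3$.

**Credit for the tools.** The power inequality in Step 1 follows Arimoto [8] and [1, Appendix C]. Letter-by-letter conditioning is familiar from converses for channels with feedback; see [9]. Inequality (2) is the standard randomized rounding estimate, of the kind used for channel coding in [10] and channel simulation in [11]. The change of measure is in the tradition of Dueck and Körner [12]. The separation argument is classical [13], and the calculation (6) is one half of a Gibbs variational formula; compare [1, Appendix B] and [5].

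## 3. Proof

Letters with $P(y)=0$ contribute to neither $\Omega$ nor $Z_{\alpha,\beta}$, so we let $y$ range over the support of $P$. Write
$$L(x,y)=\frac{W(y|x)}{P(y)},\qquad h_S(y)=\sum_xS(x)L(x,y)^\alpha.$$
Then
$$Z_{\alpha,\beta}=\max_S\sum_yP(y)\,h_S(y)^\beta>0.\tag{1}$$

### Step 1. Every code satisfies $\Omega\le2^{-nF(\alpha,\beta)}$ for all $\alpha,\beta\in[0,1]$.

Let $Y_1,\dots,Y_n$ be i.i.d. with law $P$, and let $x_{ij}$ be the $j$th letter of $\mathbf x_i$. For $0\le k\le n$ put
$$u_{i,k}=q_i\prod_{j\le k}L(x_{ij},Y_j),\qquad T_k=\sum_iu_{i,k}^\alpha .$$
If $T_n<1$, then every $u_{i,n}<1$, and so $\sum_iu_{i,n}\le T_n\le T_n^\beta$. If $T_n\ge1$, then $1\le T_n^\beta$. Hence
$$\Omega=\mathbb E\min\Big\{1,\sum_iu_{i,n}\Big\}\le\mathbb E\,T_n^\beta .$$

Condition on $Y_1,\dots,Y_{k-1}$. If $T_{k-1}=0$, then $T_k=0$. Otherwise $T_k=T_{k-1}\,h_S(Y_k)$ for the distribution
$$S(x)=\frac1{T_{k-1}}\sum_{i:\,x_{ik}=x}u_{i,k-1}^\alpha .$$
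So (1) gives $\mathbb E\,T_k^\beta\le Z_{\alpha,\beta}\,\mathbb E\,T_{k-1}^\beta$. Also $T_0=\sum_iq_i^\alpha\le M^{1-\alpha}$ by concavity. Therefore
$$\Omega\le Z_{\alpha,\beta}^{\,n}\,M^{\beta(1-\alpha)}\le2^{-nF(\alpha,\beta)}.$$

### Step 2. For every $g>G$ and all large $n$, some uniform code has $\Omega\ge\frac14\,2^{-ng}$.

Let $U_1,\dots,U_M$ be i.i.d. in $[0,1]$ with mean $\mu$. The union bound gives $\min\{1,\sum_iU_i\}\ge1-\prod_i(1-U_i)$, so
$$\mathbb E\min\Big\{1,\sum_iU_i\Big\}\ge1-(1-\mu)^M\ge1-e^{-M\mu}\ge\tfrac12\min\{1,M\mu\}.\tag{2}$$

Let $Q$ attain $G$. Draw the codewords $\mathbf X_1,\dots,\mathbf X_M$ independently from $Q_X^n$, and take $q_i=1/M$. For each $\mathbf y$, apply (2) to
$$U_i=\min\Big\{1,\frac{W^n(\mathbf y|\mathbf X_i)}{MP^n(\mathbf y)}\Big\}.$$
Multiplying by $P^n(\mathbf y)$ and summing gives
$$\mathbb E\,\Omega\ge\frac12\sum_{\mathbf y}\min\Big\{P^n(\mathbf y),\ \sum_{\mathbf x}Q_X^n(\mathbf x)\min\{MP^n(\mathbf y),W^n(\mathbf y|\mathbf x)\}\Big\}.\tag{3}$$

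Let $A$ be the set of pairs $(\mathbf x,\mathbf y)$ in the support of $Q^n$ for which each of the three ratios
$$\frac{Q_Y^n(\mathbf y)}{P^n(\mathbf y)},\qquad\frac{Q^n(\mathbf x,\mathbf y)}{M\,Q_X^n(\mathbf x)P^n(\mathbf y)},\qquad\frac{Q^n(\mathbf x,\mathbf y)}{Q_X^n(\mathbf x)W^n(\mathbf y|\mathbf x)}$$
is at most $2^{ng}$. By the weak law of large numbers under $Q^n$, their logarithms divided by $n$ converge in probability to $f_1(Q),f_2(Q),f_3(Q)$. These limits are less than $g$, so $Q^n(A)\to1$.

For each $\mathbf y$, both entries of the outer minimum in (3) are at least
$$2^{-ng}\sum_{\mathbf x:\,(\mathbf x,\mathbf y)\in A}Q^n(\mathbf x,\mathbf y).$$
For the first entry, the sum is at most $Q_Y^n(\mathbf y)$, and the bound on the first ratio applies unless the sum is empty. For the second entry, apply the bounds on the other two ratios term by term. Hence
$$\mathbb E\,\Omega\ge\tfrac12\,2^{-ng}\,Q^n(A).\tag{4}$$
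Some code does at least as well as the average, which proves the claim.

### Step 3. There are $\alpha,\beta\in[0,1]$ with $G\le F(\alpha,\beta)$.

Each $f_k$ is convex, because relative entropy is jointly convex and both of its arguments are affine in $Q$. So the set
$$C=\{t\in\mathbb R^3:\text{ for some }Q,\ t_k\ge f_k(Q)\text{ for }k=1,2,3\}$$
is convex. By the definition of $G$, it is disjoint from the convex set $(-\infty,G)^3$. Hence there is $\lambda\ne0$ with $\lambda\cdot s\le\lambda\cdot t$ for all $s\in(-\infty,G)^3$ and $t\in C$.

Letting $s_k\to-\infty$ shows that $\lambda_k\ge0$. After scaling, $\lambda$ is a probability vector, so we can write
$$\lambda=\big(1-\beta,\ \beta(1-\alpha),\ \alpha\beta\big)\quad\text{with }\alpha,\beta\in[0,1].$$
Letting $s\to(G,G,G)$ gives
$$G\le\sum_k\lambda_kf_k(Q)\quad\text{for every distribution }Q\text{ on }K.\tag{5}$$

Let $S$ attain $Z=Z_{\alpha,\beta}$ in (1), write $h=h_S$, and choose
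$$Q(x,y)=\frac{P(y)h(y)^\beta}{Z}\cdot\frac{S(x)L(x,y)^\alpha}{h(y)},$$
with $Q(x,y)=0$ when $h(y)=0$. This is a distribution on $K$, and the first factor is $Q_Y(y)$. Substituting $W=PL$ into $f_3$, we get
$$\begin{aligned}
\sum_k\lambda_kf_k(Q)+\beta(1-\alpha)R
&=\mathbb E_Q\Big[(1-\beta)\log\frac{Q_Y}{P}+\beta\log\frac{Q}{Q_XPL^\alpha}\Big]\\
&=\mathbb E_Q\Big[(1-\beta)\log\frac{h^\beta}{Z}+\beta\log\frac{h^{\beta-1}S}{Z\,Q_X}\Big]\\
&=-\log Z-\beta D(Q_X\|S)\ \le\ -\log Z.
\end{aligned}\tag{6}$$
Together, (5) and (6) give $G\le F(\alpha,\beta)$.

### Conclusion

Each of the three classes contains the uniform codes. With $(\alpha,\beta)$ from Step 3, the three steps give
$$\sup F\le\liminf_{n\to\infty}\Big(-\frac1n\log\Omega_n\Big)\le\limsup_{n\to\infty}\Big(-\frac1n\log\Omega_n\Big)\le G\le F(\alpha,\beta)\le\sup F.$$
So equality holds throughout, and the supremum is attained. ∎

## 4. Remarks

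The proof above does not depend on this section.

**1. The convention for $0^0$.** Since the $f_k$ are bounded, $\Phi(\alpha,\beta)=\min_Q\sum_k\lambda_kf_k(Q)$ is continuous on $[0,1]^2$. Calculation (6) is valid for every $(\alpha,\beta)$, so $\Phi\le F$ everywhere. By (5), $\max\Phi\ge G$. Hence the supremum of $F$ over the open square, where $0^0$ never occurs, already equals $G$. Reading $0^0=1$ can only lower $F$, and only on the boundary, so it leaves the supremum unchanged.

**2. The threshold.** We have $G=0$ exactly when some $Q$ satisfies $f_1(Q)=f_3(Q)=0$ and $f_2(Q)\le0$. This says that some input distribution has output $P$ and mutual information at most $R$. The usual threshold is therefore immediate from the formula.

**3. Random codes attain the exponent.** It is observed in [1] that random coding is not tight in general when the input distribution is required to have output $P$. Step 2 shows that i.i.d. random coding is always tight once that requirement is dropped.

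**4. Finite blocklength.** Let $Q$ attain $G$. Let $\sigma^2$ be the sum of the variances under $Q$ of
$$\log\frac{Q_Y}{P},\qquad\log\frac{Q}{Q_X\otimes P},\qquad\log\frac{Q}{Q_X\otimes W}.$$
In Step 2 take $ng=nG+\sigma\sqrt{2n}+1$. Since $M\ge2^{nR-1}$, Chebyshev's inequality gives $Q^n(A)\ge\frac12$. By (4) and Step 1, for every $n\ge1$,
$$2^{-nG-\sigma\sqrt{2n}-3}\le\Omega_n\le2^{-nG}.$$

**5. Arbitrary alphabets.** Let $\mathcal X$ be any set and $\mathcal Y$ any measurable space. Let $L(x,\cdot)$ be a finite density, with respect to $P$, of the absolutely continuous part of $W(\cdot|x)$. Assume this part is nonzero for some $x$. Define $Z_{\alpha,\beta}=\sup_S\int h_S^\beta\,dP$ over finitely supported $S$, and define $\Omega_n$ as a supremum. *Then the first equality of the Theorem still holds.*

To prove this, note that the identity $\Omega=\mathbb E\min\{1,\sum_iu_{i,n}\}$ remains valid, so Step 1 is unchanged.

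Now restrict $Q$ to laws that use finitely many inputs and have a density $r(x,y)$ with respect to counting measure times $P$, with $\log r$ and $\log L$ bounded on $\{r>0\}$. These laws form a nonempty convex set on which the $f_k$ are finite and convex. Let $G$ be the infimum of $\max_kf_k$ over this set. Step 2 applies to any such $Q$ with $\max_kf_k(Q)<g$, using densities with respect to $P^n$ and integrals in place of sums over $\mathbf y$. The proof of (5) is unchanged.

Finally, take any finitely supported $S$ with $\int h_S^\beta\,dP>0$. In the definitions of $h$ and $Q$ in Step 3, replace $L^\alpha$ by $L^\alpha\mathbf 1\{1/N\le L\le N\}$, and replace $Z$ by the normalizer $\int h^\beta\,dP$. For large $N$ this gives a law $Q$ in our set, so (5) and (6) yield
$$G\le-\log\int h^\beta\,dP-\beta(1-\alpha)R.$$
Let $N\to\infty$ by monotone convergence, and then optimize over $S$. This gives $G\le F(\alpha,\beta)$, and the conclusion follows as before.
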